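# The gain–bandwidth limit of a Feshbach resonance microscope: A quantum defect theory analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shape resonance can magnify the width of a magnetic Feshbach resonance, as has been shown for ⁸⁷Rb in an optical collider [Phys. Rev. A **106**, 023303 (2022)]. We use quantum defect theory to find how far this magnification can be taken. For a van der Waals interaction with energy scale $E_\beta$ and any partial wave $\ell\ge2$, we prove that the magnification, averaged over a Lorentzian energy distribution of half-width $w$, is less than $2+(2\ell-1)(2\ell+3)E_\beta/w$. The bound holds at every collision energy above $2w$, for every short-range phase, and with any number of further closed or loss channels. It extends to other distributions and, for smaller spreads, to $p$ waves. For narrow spreads, the gain in the cross-section signal is limited to one quarter of this value. Both leading coefficients are optimal. The second is reached when the shape resonance is as wide as the energy distribution.

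## I. Introduction

Scattering resonances are among the most sensitive probes of the forces between atoms. Magnetic Feshbach resonances also allow these forces to be controlled [1]. When the underlying molecular level couples only weakly to the colliding pair, however, the resonance can be too narrow to find.

A shape resonance offers a remedy, because it raises the amplitude of the pair at the distances where the coupling acts. This was seen in the dissociation of rubidium molecules [2]. Chilcott *et al.* [3,4] turned the effect into a "microscope", observing an 8 G wide feature in $d$-wave collisions of ⁸⁷Rb, and proposed it as a way to detect ultranarrow resonances. Their two-channel model gives the magnetic width and position as

$$\Gamma_B=\bar\Gamma_B\,C^{-2}(E),\qquad B_{\rm res}=B_0+\frac{E}{\delta\mu}+\frac{\bar\Gamma_B}{2}\tan\lambda(E).\tag{1}$$

The functions $C^{-2}$ and $\tan\lambda$ were computed numerically and evaluated at the short-range phase of rubidium. This leaves open how good the best lens could be. The peak of $C^{-2}$ has no upper limit, but a collider has a finite energy spread, which hampers the study of narrow features [5].

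Equation (1) comes from multichannel quantum defect theory (MQDT) [6,7]. The theory has been developed for high partial waves [8] and overlapping resonances [9], and recast in terms of observables [10]. Causality bounds on its effective-range parameters are also known [11]. Closest to our problem are Gao's expansions for shape and Feshbach resonances of arbitrary $\ell$ [12]. They contain the factor $(2\ell-1)(2\ell+3)$ and determine the strength of a narrow shape resonance near threshold. For $d$ waves they require $E\ll6.9E_\beta$, whereas the data of Ref. [4] span $2.1E_\beta$ to $11.6E_\beta$. We know of no earlier bound on the averaged magnification that is uniform in energy and in the short-range physics.

In this paper, we derive such a bound and show that its leading coefficient cannot be improved. We then find the largest cross-section signal that a weak resonance can give, and the lens that gives it. Representing an energy average by a complex energy is an old idea in nuclear physics [13], which Shim *et al.* [14] used to obtain power–bandwidth limits in optics. The new ingredient here is an inequality for the van der Waals QDT functions, Eq. (15).

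## II. The Measurement

### A. System

Two atoms of reduced mass $\mu$ collide in a partial wave $\ell\ge1$, with long-range potential $-C_6/r^6$. We measure lengths in units of $\beta=(2\mu C_6/\hbar^2)^{1/4}$ and energies in units of $E_\beta=\hbar^2/2\mu\beta^2$, and write

$$L=\ell(\ell+1),\qquad D=4L-3=(2\ell-1)(2\ell+3).$$

The molecular level under study lies at $E_0=\delta\mu(B-B_0)$, where $\delta\mu$ is its magnetic moment relative to the atoms. Its short-range width is $\bar\Gamma=\delta\mu\,\bar\Gamma_B$, and we call $\Gamma_B/\bar\Gamma_B$ the magnification.

We adopt the MQDT model of Ref. [4]. The channels are uncoupled in the van der Waals tail, and all short-range physics is contained in a constant real symmetric matrix $\boldsymbol Y$.

### B. Energy resolution

Let $\langle\cdots\rangle$ denote integration over collision energies $E'>0$ with a weight $p(E')$. Our reference case is the Lorentzian $p=(w/\pi)/[(E'-E)^2+w^2]$. Throughout, we assume

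$$0<w\le E/2\quad(\ell\ge2),\qquad 0<w\le\min(E/20,1)\quad(\ell=1).\tag{2}$$

For $\ell\ge2$ this asks only that the full width not exceed the central energy.

## III. Quantum Defect Theory

### A. Reference functions at complex energy

At the energy $z=k^2=E+iw$, the radial equation is

$$\psi''=(U-iw)\psi,\qquad U=\frac{L}{R^2}-\frac1{R^6}-E.\tag{3}$$

The short-range reference functions are the solutions with

$$\hat f\simeq R^{3/2}\sin\theta,\qquad\hat g\simeq R^{3/2}\cos\theta,\qquad\theta=-\frac1{2R^2}+\frac{2\ell+3}{8}\pi+\phi\tag{4}$$

as $R\to0$. The sign of $\theta$ is chosen so that $\hat g\hat f'-\hat g'\hat f=1$. Both functions are entire in $z$.

The outgoing solution, which decays for $w>0$, defines two functions $m(z)$ and $\mathcal T(z)$:

$$\psi=\hat g+m\hat f\ \overset{R\to\infty}{\sim}\ \mathcal T k^{-1/2}e^{i(kR-\ell\pi/2)}.\tag{5}$$

They are analytic for $w>0$ and continuous up to the positive real axis. On that axis the energy-normalized reference functions are $f=C^{-1}\hat f$ and $g=C(\hat g+\tan\lambda\,\hat f)$, with phase shift $\xi$ [4,6]. Hence $\psi=C^{-1}(g+if)$ and

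$$m=\tan\lambda+iC^{-2},\qquad\mathcal T=C^{-1}e^{i\xi}.\tag{6}$$

The current $j=\operatorname{Im}(\psi^*\psi')$ satisfies $j'=-w|\psi|^2$ and $j(0)=\operatorname{Im}m$, so

$$\operatorname{Im}m=w\int_0^\infty|\psi|^2\,dR>0.\tag{7}$$

Thus $m$, which is the Weyl function of Eq. (3), is a Herglotz function: it is analytic with non-negative imaginary part for $w>0$. Every such function $F$ has the representation [15]

$$\operatorname{Im}F(z)=b_0w+\int\frac{w\,dN(E')}{(E'-E)^2+w^2},\tag{8}$$

with $b_0\ge0$ and a positive measure $dN$. The absolutely continuous part of $dN$ is $\pi^{-1}\operatorname{Im}F(E'+i0)\,dE'$. There is no other part on intervals to which $F$ extends continuously.

### B. Multichannel QDT

Let $1$ label the entrance channel and c all the others, closed or open. Imposing decaying or outgoing waves on the solution matrix $\hat{\boldsymbol f}+\hat{\boldsymbol g}\boldsymbol Y$ in the channels c leaves

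$$\bar Y=Y_{11}-\boldsymbol Y_{1\rm c}\,(\boldsymbol Y_{\rm cc}-\boldsymbol m_{\rm c}^{-1})^{-1}\,\boldsymbol Y_{{\rm c}1}.$$

Here $\boldsymbol m_{\rm c}$ is the diagonal matrix of their Weyl functions. For a closed channel, $-1/m$ is the usual parameter $\tan\nu$. The matrix in parentheses has a positive imaginary part, so $\bar Y$ is Herglotz.

The level under study is a real pole of $\bar Y$, which we separate off:

$$\bar Y=Y_{\rm bg}(z)+\frac{\bar\Gamma/2}{E_0-z}.$$

This removes a point mass from $dN$ in Eq. (8), so $Y_{\rm bg}$ is again Herglotz. We use no other property of it. The lens may therefore contain any number of other levels and loss channels.

The elastic $S$-matrix element of MQDT [4,6] is $S=e^{2i\xi}(1-\bar Ym^*)/(1-\bar Ym)$. Subtracting its value at $\bar Y=Y_{\rm bg}$ gives

$$\Delta S=\frac{i\bar\Gamma\mathcal A}{E_0-z-\frac12\bar\Gamma M},\qquad M=\frac{m}{1-Y_{\rm bg}m},\qquad\mathcal A=\left(\frac{\mathcal TM}{m}\right)^2.\tag{9}$$

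This form continues analytically to $w>0$. If only $E_0$ moves during a field scan, the resonance has

$$\Gamma_B=\bar\Gamma_B\operatorname{Im}M,\qquad B_{\rm res}=B_0+\frac E{\delta\mu}+\frac{\bar\Gamma_B}2\operatorname{Re}M.\tag{10}$$

Equation (1) is the case $Y_{\rm bg}=0$. If the background also moves, the bounds on $M$ and $\Delta S$ below hold at each field.

### C. A virial identity

We bound $m$ with a multiplier identity of the hypervirial or Morawetz type [16]. With $n=|\psi|^2$, Eq. (3) gives

$$n''=2|\psi'|^2+2Un,\qquad(|\psi'|^2)'=Un'-2wj,\qquad j'=-wn.$$

For real functions $h(R)$ and $\chi(R)$, define

$$\mathcal F=h(|\psi'|^2-Un)-\tfrac12h'n'+\tfrac12h''n+\chi j.$$

Then

$$\mathcal F'=\left(\tfrac12h'''-2Uh'-U'h-w\chi\right)n+(\chi'-2wh)\,j.\tag{11}$$

Consider first $z=0$ and $\phi=0$, where $\hat g$ is the decaying solution $u=\frac12\sqrt{\pi R}\,J_{(2\ell+1)/4}(1/2R^2)$. For $h=R^3$ and $\chi=0$, the van der Waals terms cancel and $\mathcal F'=-Du^2$. Since $\mathcal F(0)=1$ and $\mathcal F(\infty)=0$,

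$$\int_0^\infty u^2\,dR=1/D.\tag{12}$$

For $w>0$, we take an $h$ that behaves as $R^3$ at the origin and decays at infinity, and set $\chi=-2-D/w+2w\int_0^Rh$. This removes the last term of Eq. (11). Now $\mathcal F(\infty)=0$, and Eq. (4) gives $\mathcal F(0)=1+|m|^2-(2+D/w)\operatorname{Im}m$. Integration yields

$$\frac Dw\operatorname{Im}m-|m-i|^2=\int_0^\infty\Phi\,|\psi|^2\,dR,\tag{13}$$

$$\Phi=D+2w+\tfrac12h'''-2Uh'-U'h-2w^2\int_0^Rh.\tag{14}$$

The function $\Phi$ does not involve $\psi$. In Appendix A we construct, for every $E$ and $w$ allowed by Eq. (2), an $h$ with $\Phi\ge0$ at all $R$. We thus obtain our central result,

$$\boxed{\ |m(E+iw)-i|^2\le\frac{(2\ell-1)(2\ell+3)}{w}\,\operatorname{Im}m(E+iw)\ }\tag{15}$$

for every short-range phase $\phi$.

## IV. Results

### A. Limit on the magnification

Equation (15) confines $m$ to the disk whose diameter joins $i/G$ to $iG$, where

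$$G+G^{-1}=2+D/w,\qquad G>1.$$

This disk is invariant under $m\to-1/m$, so $\operatorname{Im}(-1/m)\ge1/G$. Since $-1/M=-1/m+Y_{\rm bg}$, the function $M$ is Herglotz and obeys the same inequality. Therefore

$$|M|^2\le G\operatorname{Im}M,\tag{16}$$

and in particular $\operatorname{Im}M\le G$ and $|\operatorname{Re}M|\le G/2$.

Applying Eq. (8) to $M$ bounds the Lorentzian average of the width. With units restored,

$$\boxed{\ \frac{\langle\Gamma_B\rangle}{\bar\Gamma_B}\le G<2+(2\ell-1)(2\ell+3)\frac{E_\beta}{w}\ }\tag{17}$$

The limit involves only $\mu$, $C_6$, $\ell$ and the energy spread. It applies below and above the centrifugal barrier, and no combination of auxiliary resonances can exceed it.

Comparing any other weight with a Lorentzian gives

$$\frac{\langle\Gamma_B\rangle}{\bar\Gamma_B}\le\pi(D+2w)\,\sup_{E'>0}\ p(E')\left[1+\frac{(E'-E)^2}{w^2}\right]\tag{18}$$

for any $E$ and $w$ satisfying Eq. (2). For a Gaussian of standard deviation $\sigma$, the choice $w=\sqrt2\sigma$ puts the supremum at $E'=E$, and

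$$\frac{\langle\Gamma_B\rangle}{\bar\Gamma_B}\le2\sqrt\pi+\sqrt{\frac\pi2}\,\frac{DE_\beta}{\sigma}.\tag{19}$$

### B. Limit on the collider signal

A collider measures the cross section. The level changes the total partial-wave cross section by $\Delta\tilde\sigma=-\frac12\operatorname{Re}\Delta S$, in units of the unitarity limit. This signal depends on the phase of $\mathcal A$, which winds across a shape resonance, so it obeys a stricter bound than the width.

Put $\epsilon=w/D$ and write Eq. (13) as

$$\Theta|\mathcal T|^2=(1+2\epsilon)\operatorname{Im}m-\epsilon|m|^2-\epsilon,\qquad\Theta\equiv\frac{\epsilon}{|\mathcal T|^2}\int_0^\infty\Phi|\psi|^2\,dR.$$

Let $X=|m|^2/\operatorname{Im}m$. Then $|m|\le X$, and $|M|\le X$ because $\operatorname{Im}(-1/M)\ge1/X$. Multiplying by $|M/m|^2\le X^2/|m|^2$, we find

$$\Theta|\mathcal A|\le(1+2\epsilon)X-\epsilon X^2-\epsilon\le1+\frac D{4w}.\tag{20}$$

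We now take the limit of a narrow spread, $w/\min(E,1)\to0$. Appendix B1 shows that $\Theta\ge1-o(1)$ in this limit. The denominator of Eq. (9) has modulus at least $w$, so

$$|\Delta S(E+iw)|\le[1+o(1)]\,\frac{D\bar\Gamma}{4w^2},\tag{21}$$

uniformly in $\phi$, $Y_{\rm bg}$, $\bar\Gamma$ and $B$.

Appendix B2 shows that $\Delta S(E+iw)$ equals, to this accuracy, the average over a Lorentzian whose far wings are smoothly cut off. With units restored,

$$|\langle\Delta\tilde\sigma\rangle|\le[1+o(1)]\ \frac{\bar\Gamma}{2w}\times\frac{DE_\beta}{4w}.\tag{22}$$

The first factor is the largest signal of a weak level without a lens, that is, with $|\mathcal A|=1$. The second is the largest gain a lens can supply.

### C. Reaching the limits

A single shape resonance attains both limits. Set $Y_{\rm bg}=0$, and let $E\to0$ with $w/E\to0$. Appendix B3 gives a phase $\phi$ for which

$$\operatorname{Im}m(z)\simeq\frac{D}{w+\gamma/2},\qquad\mathcal A(z)\simeq-\frac{D\gamma/2}{(w+\gamma/2)^2},\qquad\gamma=2D\bar a_\ell E^{\ell+1/2}.\tag{23}$$

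Here $\simeq$ means that the ratio tends to one. The constant $\bar a_\ell$ is the mean scattering length, and $\gamma$ agrees with Gao's width for a near-threshold shape resonance [12].

For the signal, choose $\gamma=2w$ and $\bar\Gamma\ll w^2$. At $E_0=E+\frac12\bar\Gamma\operatorname{Re}m$, Eq. (9) gives $\Delta S\simeq D\bar\Gamma/4w^2$. This is real and saturates Eq. (22).

For the width, choose scales $\gamma\ll w_1\ll w\ll E$, and fix $\phi$ so that Eq. (23) holds at $E+iw_1$. Then $w_1\operatorname{Im}m(E+iw_1)\to D$. In Eq. (8), the term $b_0$ and the energies with $|E'-E|>\sqrt{ww_1}$ contribute to this quantity at most

$$\frac{2w_1}{w}\;w\operatorname{Im}m(E+iw)\le\frac{2w_1}{w}(D+2w)\to0.$$

The integral of $C^{-2}$ over $|E'-E|\le\sqrt{ww_1}$ is therefore at least $\pi D-o(1)$. The weight $p$ is asymptotically constant on this interval, so the coefficients of $1/w$ in Eq. (17) and of $1/\sigma$ in Eq. (19) are optimal.

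The two optima need different lenses. The mean width is greatest for a shape resonance much narrower than the energy distribution. The signal is greatest when the two are equally wide, and the mean magnification is then half its limit.

### D. Comparison with rubidium

For $d$ waves in ⁸⁷Rb, $D=21$ and $E_\beta/k_{\rm B}=73.11\ \mu$K. Reference [4] finds $\bar\Gamma/k_{\rm B}=96\ \mu$K and $\delta\mu/k_{\rm B}=184\ \mu$K/G, so $\bar\Gamma_B=0.52$ G. The 8 G feature therefore corresponds to a magnification of about 15. The far smaller threshold width quoted there belongs to the $s$-wave entrance channel and involves a different coupling.

Thermal clouds at $T=0.8\ \mu$K colliding at $300\ \mu$K have an estimated spread $\sigma=\sqrt{2Ek_{\rm B}T}\approx k_{\rm B}\times22\ \mu$K. At this spread, Eq. (19) shows that no lens could give a mean magnification above 92, or a mean width above 48 G.

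The room for improvement grows as the spread falls. At $w/k_{\rm B}=1\ \mu$K, the signal gain of the rubidium lens is about 15. To leading order, a matched lens would lie near $46\ \mu$K and give a gain of about 380. A level with $\bar\Gamma_B\approx0.3\ \mu$G would then change the cross section by 1% of the unitarity limit. These last figures are estimates from the asymptotic formulas (22) and (23).

## V. Conclusion

We have extended the two-channel description of the Feshbach resonance microscope to a limit that holds for every lens within van der Waals MQDT. The product of mean magnification and energy half-width is less than $(2\ell-1)(2\ell+3)E_\beta+2w$. For narrow spreads, the gain in the cross-section signal is at most $(2\ell-1)(2\ell+3)E_\beta/4w$. A single shape resonance of suitable width reaches either limit, so more elaborate lenses bring no advantage at leading order.

The width bound holds throughout the range of Eq. (2), while the signal bound is asymptotic. Both are attained near threshold, and we do not claim that they are tight at a prescribed higher energy. Reaching them requires a suitable short-range phase, which depends on the isotope and spin state. The matching condition $\gamma=2w$ gives a criterion for making that choice.

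## Appendix A: Positivity of $\Phi$

### 1. The multiplier

Let $(a,c)=(3,4)$ for $\ell\ge2$ and $(a,c)=(1,6)$ for $\ell=1$. Define $\kappa>0$, $\alpha$ and $\omega$ by

$$E=\kappa^6+c\kappa^2,\qquad\alpha=\frac{w^2}{w+a},\qquad\omega=\frac{\alpha}{\kappa^4}.$$

With $\rho=\kappa R$, we choose

$$h=R^3xe^{-s},\qquad x=(1+\rho^6)^{-1/2},\qquad s=\alpha\int_0^RR'^3x\,dR'.\tag{A1}$$

Write $\tau=x^2$, $t=1-\tau=\rho^6\tau$ and $v=Rs'=\omega\rho^4x$. Using $R\tau'=-6\tau t$ and $Rv'=(1+3\tau)v$, we obtain

$$\begin{aligned}
h'&=R^2xe^{-s}(3\tau-v),\\
h''&=Rxe^{-s}(27\tau^2-21\tau-9\tau v+v^2),\\
h'''&=xe^{-s}\left[405\tau^3-567\tau^2+168\tau+(84\tau-135\tau^2)v+18\tau v^2-v^3\right].
\end{aligned}$$

We also have

$$2(R^{-6}+\kappa^6)h'-6R^{-7}h=-2\alpha e^{-s},\qquad\int_0^Rh=\frac{1-e^{-s}}{\alpha}.$$

Equation (14) then becomes

$$\begin{aligned}
e^s\Phi={}&(D-2a)(e^s-1)+D+2(w-\alpha)\\
&+x\left[2c\rho^2(3\tau-v)-P_0-P_1v+9\tau v^2-\tfrac12v^3\right],
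\end{aligned}\tag{A2}$$

where

$$P_0=D+\left(\tfrac{249}2-6L\right)t-324t^2+\tfrac{405}2t^3,\qquad P_1=\tfrac{135}2\tau^2-42\tau-2L.$$

Finally, $R\,[v/(2+2x)]'=v(1+3x)/(2+2x)\le Rs'$. Integrating from the origin gives

$$v\le2(1+x)s\le4s.\tag{A3}$$

### 2. Partial waves with $\ell\ge2$

The multiplier is the same for all $\ell\ge2$, and $\partial\Phi/\partial L=4-2xe^{-s}(3\tau-1-v)\ge0$. It suffices to treat $L=6$, $D=21$.

We first bound $P_0$. From $1/x\ge1+t/2$,

$$P_0-21/x\le78t-324t^2+\tfrac{405}2t^3\le78\,t\tau(1-3t).$$

The function $78t^{2/3}(1-3t)$ peaks at $t=2/15$, where it is below 15. Since $t^{1/3}\le\rho^2$,

$$xP_0\le21+15\rho^2x^3.\tag{A4}$$

Next we bound $P_1$. The arithmetic–geometric mean inequality gives $8\rho^2x=8(tx)^{1/3}\le\frac{13}{10}+\frac{13}{10}+12tx$. Also, $P_1+12t=\frac{135}2\tau^2-54\tau\le\frac{27}2\tau$. Thus

$$x(P_1+8\rho^2)\le\tfrac{13}5+\tfrac{27}2x^3.\tag{A5}$$

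Let $\Pi=9v^2-\frac{27}2v$. Inserting Eqs. (A4) and (A5) into Eq. (A2) gives $e^s\Phi\ge\Phi_1+\Phi_2$, with

$$\begin{aligned}
\Phi_1&=\frac{6w}{w+3}+x^3\left[9\rho^2+\min(\Pi,0)\right],\\
\Phi_2&=\left[15(e^s-1)-\tfrac{13}5v\right]-\left[\tfrac12xv^3-x^3\max(\Pi,0)\right]\equiv Q_1-Q_2.
\end{aligned}$$

*The term $\Phi_1$.* If $w\ge18$, then $6w/(w+3)\ge36/7>81/16\ge-\Pi$, so $\Phi_1\ge0$.

If $w\le18$, we claim that $\omega\le2$. Put $K=\kappa^2$. For $K\ge3$ we have $\omega\le w/K^2\le2$. For $K\le3$, the condition $w\le E/2$ gives

$$\omega\le\frac{K^4+8K^2+16}{2(K^3+4K+6)}\le2,$$

because $K^4\le3K^3$ and $8K^2\le K^3+16K$.

It follows that $\rho^2\ge\sqrt{v/2}$. With $y=\sqrt{2v}$,

$$9\rho^2+\Pi\ge\tfrac94\,y(y-1)^2(y+2)\ge0,$$

and again $\Phi_1\ge0$.

*The term $\Phi_2$.* Equation (A3) gives two lower bounds,

$$Q_1\ge v\left(\tfrac{23}{20}+\tfrac{15}{32}v\right),\qquad Q_1\ge15(e^s-1-s).\tag{A6}$$

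Pairing terms of the exponential series, we have

$$\frac{e^s-1-s}{s^3}\ge\frac16+\frac2{\sqrt{48}}>\frac9{20},\qquad\frac{e^s-1-s}{s^4}\ge\frac1{24}+\frac2{\sqrt{720}}+\frac2{\sqrt{1440}}>\frac16.$$

Hence $Q_1\ge\frac{27}4s^3$ and $Q_1\ge\frac52s^4$. Four cases cover all values of $x$ and $v$.

(i) For $x\le\frac12$, Eq. (A3) gives $v\le3s$, so $Q_2\le\frac{27}4s^3\le Q_1$.

(ii) For $v\le2$, we have $Q_2/v\le\frac12v^2\le\frac{23}{20}+\frac{15}{32}v\le Q_1/v$.

(iii) For $x\ge\frac12$ and $2\le v\le6$, we have $\Pi>0$ and

$$\frac{\partial Q_2}{\partial x}\le\frac v2\left(v^2-\tfrac{27}2v+\tfrac{81}4\right)<0.$$

Setting $x=\frac12$ therefore gives $Q_2/v\le\frac14v^2-\frac98v+\frac{27}{16}$. This convex function equals $\frac7{16}$ at $v=2$ and $\frac{63}{16}$ at $v=6$. Both values lie below the line $\frac{23}{20}+\frac{15}{32}v$, so $Q_2\le Q_1$.

(iv) For $x\ge\frac12$ and $v\ge6$, we have $\Pi\ge\frac{27}4v^2$ and $(1+x)^4/x\le16$. Hence

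$$Q_2\le\tfrac12xv^3-\tfrac{27}4x^3v^2\le\frac{v^4}{108x}\le\frac{16(1+x)^4}{108x}s^4\le\tfrac{64}{27}s^4\le Q_1.$$

This proves $\Phi\ge0$ for $\ell\ge2$.

### 3. The $p$ wave

Here $L=2$ and $D=5$, and Eq. (2) implies $\omega\le1/5$. Indeed, for $\kappa^2\le8/5$ we have $\omega\le[(\kappa^4+6)/20]^2<1/5$. For $\kappa^2\ge8/5$ we have $\omega\le1/(2\kappa^4)<1/5$.

The polynomials obey $P_1\le\frac{43}2\tau$ and

$$P_0\le5+t\tau\left(\tfrac{225}2-\tfrac{405}2t\right)\le5+25\rho^2\tau.$$

The last step holds because $t^{2/3}(\frac{225}2-\frac{405}2t)$ peaks at $t=2/9$ with a value below 25. Since $\rho^2xv=\omega t$, Eq. (A2) gives

$$e^s\Phi\ge\left[3(e^s-1)-\tfrac12xv^3\right]+\left[5(1-x)-12\omega t\right]+x^3\left[11\rho^2-\tfrac{43}2v+9v^2\right].$$

The first bracket is non-negative because $xv\le\omega$, $v^2\le16s^2$ and $e^s-1\ge s^2$. The second is non-negative because $1-x\ge t/2$. The third is non-negative because $\rho^2\ge\sqrt{5v}$ and $\frac{43}2v-9v^2\le13\sqrt v$.

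## Appendix B: Narrow energy distributions

Let $H_\ell(\zeta)$ be the Riccati–Hankel function with $H_\ell\sim e^{i(\zeta-\ell\pi/2)}$ at large $\zeta$ and $H_\ell\simeq(2\ell-1)!!\,\zeta^{-\ell}$ at small $\zeta$. It has no zeros for $\operatorname{Im}\zeta\ge0$. The standard Volterra estimate of the Jost solution [17], applied to the potential $-R^{-6}$, gives

$$\psi=\mathcal Tk^{-1/2}H_\ell(kR)\left[1+O(R^{-4})\right],\tag{B1}$$

uniformly for $R\ge1$ and nonzero $k$ with $\operatorname{Im}k\ge0$.

### 1. The factor $\Theta$

Let $\eta=w/\min(E,1)\to0$. The substitution $R=y|k|/w$ gives

$$\Theta=\frac1D\int_0^\infty\Phi\,\frac{|k||\psi|^2}{|\mathcal T|^2}\,dy.$$

Fix $y>0$. Both $R$ and $|k|R$ tend to infinity, and $2R\operatorname{Im}k\to y$. By Eq. (B1), $|k||\psi|^2/|\mathcal T|^2\to e^{-y}$.

The ratio of $\kappa^2$ to $\min(E,E^{1/3})$ lies between two positive constants. Hence $\rho\to\infty$, while $s$ and $v$ are at most $\alpha R/\kappa^3=O(\eta y)$. Equation (A2) then gives $\Phi\to D$.

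Since $\Phi\ge0$, Fatou's lemma yields $\liminf\Theta\ge1$ along every sequence with $\eta\to0$. This is uniform over lenses, because $\Theta$ depends on neither $\phi$ nor $Y_{\rm bg}$.

### 2. The average over real energies

Choose a cutoff $b$ with $w\ll b\ll\min(E,1)$, and take

$$p(E')=\frac w\pi\,\frac{\left[1-(E'-E)^2/b^2\right]^2}{(E'-E)^2+w^2},\qquad|E'-E|\le b.$$

Its total weight tends to one. By Eq. (9), $|\Delta S|\le2|\mathcal T|^2/\operatorname{Im}m$, so $\Delta S$ is bounded on the upper half-disk of radius $b$ about $E$. We may therefore close the contour along the semicircle. The pole contributes $(1+w^2/b^2)^2\Delta S(E+iw)$.

At a point of the semicircle with imaginary part $w'$, the squared bracket has modulus $4w'^2/b^2$. Equation (21) gives $\Delta S=O(\bar\Gamma/w'^2)$ there. The arc thus contributes $O(\bar\Gamma w/b^3)$, and

$$\langle\Delta S\rangle=\Delta S(E+iw)+o(\bar\Gamma/w^2).$$

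### 3. A shape resonance near threshold

Let a subscript 0 denote the choice $\phi=0$, and let $E\to0$ with $w/E\to0$. At large $R$, the zero-energy solution of Sec. III C behaves as

$$u\simeq c_\ell R^{-\ell},\qquad c_\ell=\frac{\sqrt\pi}{2^{\ell+3/2}\,\Gamma(\ell/2+5/4)}.$$

The Jost solution multiplied by $k^\ell$ converges to a multiple of $u$ [17]. Hence $m_0\to0$, and $\psi_0\to u$ uniformly on bounded intervals. Comparing with Eq. (B1),

$$\mathcal T_0^2\simeq\bar a_\ell E^{\ell+1/2},\qquad\bar a_\ell=\left[\frac{c_\ell}{(2\ell-1)!!}\right]^2.$$

For $d$ waves, $\bar a_2=2.12\times10^{-3}$.

Split the integral in Eq. (7) at $R_1$ and $R_2/|k|$, with $R_1$ and $R_2$ large and fixed. The inner part tends to $\int_0^{R_1}u^2dR$. By Eq. (B1), the middle part is $O(R_1^{1-2\ell})+O(R_2|k|^{2\ell-1})$. The outer part is $|\mathcal T_0|^2w^{-1}[1+O(1/R_2)+o(1)]$. Letting $R_1$ and $R_2$ grow and using Eq. (12), we find

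$$\operatorname{Im}m_0\simeq\frac wD+|\mathcal T_0|^2\simeq\frac{w+\gamma/2}{D}.$$

Changing the phase in Eq. (4) rescales the outgoing solution to $\psi=\psi_0/(\cos\phi-m_0\sin\phi)$. Choose $\phi\in(0,\pi)$ with $\cot\phi=\operatorname{Re}m_0(z)$. Then $\sin\phi\to1$ and $\psi\simeq i\psi_0/\operatorname{Im}m_0$. Equation (7) gives $\operatorname{Im}m\simeq1/\operatorname{Im}m_0$, and Eq. (5) gives $\mathcal A=\mathcal T^2\simeq-\mathcal T_0^2/(\operatorname{Im}m_0)^2$. These are the relations in Eq. (23).

## References

[1] C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).

[2] T. Volz *et al.*, Phys. Rev. A **72**, 010704(R) (2005); S. Dürr *et al.*, Phys. Rev. A **72**, 052707 (2005).

[3] M. Chilcott, R. Thomas, and N. Kjærgaard, Phys. Rev. Research **3**, 033209 (2021).

[4] M. Chilcott, J. F. E. Croft, R. Thomas, and N. Kjærgaard, Phys. Rev. A **106**, 023303 (2022).

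[5] M. S. J. Horvath, R. Thomas, E. Tiesinga, A. B. Deb, and N. Kjærgaard, Nat. Commun. **8**, 452 (2017).

[6] F. H. Mies, J. Chem. Phys. **80**, 2514 (1984); C. H. Greene, A. R. P. Rau, and U. Fano, Phys. Rev. A **26**, 2441 (1982).

[7] F. H. Mies and M. Raoult, Phys. Rev. A **62**, 012708 (2000); M. Raoult and F. H. Mies, Phys. Rev. A **70**, 012710 (2004).

[8] B. P. Ruzic, C. H. Greene, and J. L. Bohn, Phys. Rev. A **87**, 032706 (2013).

[9] K. Jachymski and P. S. Julienne, Phys. Rev. A **88**, 052701 (2013).

[10] P. Naidon, *Closed-channel parameters of Feshbach resonances*, arXiv:2403.14962.

[11] S. Elhatisari, S. König, D. Lee, and H.-W. Hammer, Phys. Rev. A **87**, 052705 (2013).

[12] B. Gao, Phys. Rev. A **80**, 012702 (2009); **84**, 022706 (2011).

[13] G. E. Brown, Rev. Mod. Phys. **31**, 893 (1959).

[14] H. Shim, L. Fan, S. G. Johnson, and O. D. Miller, Phys. Rev. X **9**, 011043 (2019).

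[15] G. Teschl, *Mathematical Methods in Quantum Mechanics*, 2nd ed. (American Mathematical Society, 2014), Chaps. 3 and 9.

[16] J. O. Hirschfelder, J. Chem. Phys. **33**, 1462 (1960); C. S. Morawetz, Proc. R. Soc. London A **306**, 291 (1968).

[17] R. G. Newton, *Scattering Theory of Waves and Particles*, 2nd ed. (Springer, 1982), Chap. 12.
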